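\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main Theorem}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A direct computation of the abelian gauge theoretical Gromov-Witten invariants and of the full Seiberg-Witten invariants of ruled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

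\begin{document}
\maketitle

\begin{abstract}
Let $\Sigma$ be a Riemann surface of genus $g$, and let $X$ be a ruled surface over $\Sigma$. Okonek and Teleman computed the gauge theoretical Gromov-Witten invariants of the triple $(\Hom(\C,\C^{r_0}),\alpha_{\rm can},U(1))$ over $\Sigma$, and deduced a formula for the full Seiberg-Witten invariant of $X$.

We obtain both formulae from one short argument. Averaging the moment map deforms the vortex equations and the monopole equations into a linear equation over the Jacobian, without meeting a reducible solution. The Segre class of the linear problem is then found from the Whitney formula and a count on a product of copies of $\Sigma$. The proof needs no Kobayashi-Hitchin correspondence, no wall-crossing formula, and neither the Grothendieck-Riemann-Roch theorem nor the index theorem for families.
\end{abstract}

\section{Introduction}

\subsection{The common set up}

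Let $\Sigma$ be a closed connected Riemann surface of genus $g$, let $\cV_0$ be a holomorphic bundle of rank $2$ on $\Sigma$, and let $\pi:X=\mathbb P(\cV_0)\to\Sigma$ be the ruled surface of its rank one quotients, with fibre class $[F]$. Throughout, $Y$ stands for $\Sigma$ or $X$, endowed with a K\"ahler form $\omega$. In both cases $H^{0,2}(Y)=0$. We identify $H_1(X,\Z)$ with $H_1(\Sigma,\Z)$.

Fix a Hermitian holomorphic bundle $\cE$ on $Y$, of rank one if $Y=X$, and denote the underlying smooth bundle by $E$. Put
\[
v:=\chi(\cE)+g-1,\qquad
\rho:=\begin{cases}\rk E&\text{if } Y=\Sigma,\\ \langle c_1(E),[F]\rangle+1&\text{if } Y=X.\end{cases}
\]
A form $a\in iA^1(Y)$ defines operators $\db_a:=\db_{\cE}+a^{0,1}\wedge$ and
\[
D_a:=\db_a+\db_a^*:\ S^+:=A^0(E)\oplus A^{0,2}(E)\longrightarrow S^-:=A^{0,1}(E).
\]
Choose a real number $\tau\ne0$. For $\psi=\varphi+\alpha\in S^+$ put
$q(\psi):=\frac12(|\varphi|^2-|\alpha|^2)-\tau$, and consider the equations
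\begin{equation}
D_a\psi=0,\qquad \db a^{0,1}-\tfrac12\alpha\bar\varphi=0,\qquad i\Lambda da+q(\psi)=0. \tag{$V$}
\end{equation}
On $\Sigma$ one has $\alpha=0$, and the second equation is void. The group $C^\infty(Y,S^1)$ acts by $f\cdot(a,\psi)=(a-f^{-1}df,f\psi)$. Let $\cB^*$ be the space of orbits with $\psi\neq0$. After sufficiently high Sobolev completions, which we suppress, $(V)$ defines a Fredholm section of a Hilbert bundle over $\cB^*$. Its vanishing locus is the moduli space $\mathcal M_\tau$.

To orient the problem, add the imaginary gauge fixing term $-d^*\dot a+i\im\langle\dot\psi,\psi\rangle$ to the linearization of the third equation, which is real. With $\xi:=\dot a^{0,1}$, the K\"ahler identities give
\begin{equation}\label{kahler}
i\Lambda d\dot a-d^*\dot a=-2\db^*\xi .
\end{equation}
So the linearization differs by compact terms from the complex linear operator $(\xi,\dot\psi)\mapsto(D_a\dot\psi,\db\xi,-2\db^*\xi)$, and this orients its determinant line. At solutions with $\alpha=0$ the linearization is itself complex linear, so this is the usual \emph{complex orientation}.

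Fix a base point $x_0\in Y$, compatibly with $\pi$. In Coulomb gauge $d^*a=0$ the remaining gauge group is $S^1\times\Gamma$, where $\Gamma$ consists of the harmonic maps $f:Y\to S^1$ with $f(x_0)=1$. Taking the harmonic part of $a$ gives a map from $\cB^*$ to the torus
\[
J:=i\cH^1(Y)/\Gamma={\rm Pic}^0(Y)={\rm Pic}^0(\Sigma).
\]
The tautological classes on $\cB^*$ are the pull-backs of the classes $l\in H^*(J,\Z)=\Lambda^*H_1(\Sigma,\Z)$, and $u:=c_1(\cO(1))$, where $\cO(1)$ is the line bundle associated with the character $f\mapsto f(x_0)$. The invariant to be computed is
\[
I_\tau(\cE)(l):=\sum_{k\ge0}\big\langle u^k\cup l,[\mathcal M_\tau]^{vir}\big\rangle .
\]
We denote by $\Theta\in\Lambda^2H_1(\Sigma,\Z)$ the intersection form of $\Sigma$. Integration over $J$ is the pairing with the generator $l_{o_1}$ of $\Lambda^{2g}H^1(Y,\Z)$ which belongs to the complex orientation $o_1$ of $H^1(Y,\R)$.

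\subsection{The two special cases}

\paragraph{Abelian vortices:}
Let $L$ and $E_0$ be Hermitian bundles on $\Sigma$ of ranks $1$ and $r_0$, and put $d:=\deg L$. A parameter $\mathfrak p$ consists of a number $t$, a metric on $\Sigma$, and a Hermitian connection $A_0$ in $E_0$. The invariant $GGW_{\mathfrak p}^{(E_0,\mathfrak c_d)}$ of the triple $(\Hom(\C,\C^{r_0}),\alpha_{\rm can},U(1))$ is defined in \cite{OT2} by the equations
\[
\db_{A,A_0}\varphi=0,\qquad i\Lambda F_A-\tfrac12|\varphi|^2=-t
\]
for a connection $A$ in $L$ and a morphism $\varphi:L\to E_0$. Write $A=A_1-a$, where $A_1$ has constant curvature, and let $\cE$ be $\Hom(L,E_0)$ with the holomorphic structure given by $A_1$ and $A_0$. The equations become $(V)$, so that
\[
GGW_{\mathfrak p}^{(E_0,\mathfrak c_d)}=I_\tau(\cE)\quad\text{with}\quad \tau=t+\frac{2\pi d}{\Vol(\Sigma)} .
\]

\paragraph{Monopoles on ruled surfaces:}
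Every class $\mathfrak c$ of $Spin^c$-structures on $X$ is the twist $\mathfrak c_E$ of the canonical one by a line bundle $E$, and has Chern class $c=2c_1(E)-c_1(K_X)$. Since $H^{0,2}(X)=0$, the bundle $E$ has a holomorphic structure $\cE$. Let $A_1$ be the Chern connection of $\cE^{2}\otimes K_X^{-1}$, and put $\beta:=\frac1{2\pi}(iF_{A_1}+\tau\omega)$. For $A=A_1+2a$, the $\beta$-twisted monopole equations, written in their K\"ahler form \cite{W}, are the equations $(V)$. The two chambers of \cite{OT1} are given by $\pm(c-[\beta])\cdot[\omega]<0$, that is, by $\pm\tau>0$. Hence
\[
SW^{\pm}_{X,(o_1,\mathbf H_0)}(\mathfrak c_E)=I_\tau(\cE)\quad\text{for}\quad\pm\tau>0,
\]
where $\mathbf H_0$ is the component of $\{x\in H^2(X,\R)\mid x^2=1\}$ which meets the K\"ahler cone. (The invariants of \cite{OT1} are defined with a generic form in the class $[\beta]$. Homotopy invariance of the virtual class allows us to use $\beta$ itself.)

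\subsection{Main results}

We give a new proof of the following theorem.

\begin{main}[Okonek and Teleman \cite{OT2}]
Let $l\in\Lambda^*H_1(\Sigma,\Z)$.

i) Put $v=\chi(\Hom(L,E_0))+g-1$. The invariant $GGW_{\mathfrak p}^{(E_0,\mathfrak c_d)}$ vanishes for $t<-2\pi d/\Vol(\Sigma)$. For $t>-2\pi d/\Vol(\Sigma)$ one has
\[
GGW_{\mathfrak p}^{(E_0,\mathfrak c_d)}(l)=\Big\langle\sum_{i=\max(0,g-v)}^{g}\frac{(r_0\Theta)^i}{i!}\wedge l\,,\ l_{o_1}\Big\rangle .
\]

ii) Let $\mathfrak c$ be a class of $Spin^c$-structures on $X$ with Chern class $c$ and index $w_c=\frac14(c^2-3\sigma(X)-2e(X))$. Put $\varepsilon:=\sign\langle c,[F]\rangle$, and $\Theta_c(x,y):=\frac12\langle c\cup x\cup y,[X]\rangle$ for $x,y\in H^1(X,\Z)$. If $\varepsilon=0$, then $SW^\pm_{X,(o_1,\mathbf H_0)}(\mathfrak c)=0$. Otherwise $SW^{-\varepsilon}_{X,(o_1,\mathbf H_0)}(\mathfrak c)=0$ and
\[
SW^{\varepsilon}_{X,(o_1,\mathbf H_0)}(\mathfrak c)(l)=\varepsilon\,\Big\langle\sum_{i=\max(0,g-\frac{w_c}2)}^{g}\frac{\Theta_c^i}{i!}\wedge l\,,\ l_{o_1}\Big\rangle .
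\]

iii) For $E=\pi^*L\otimes\cO_X(n)$ with $n\ge0$ and $\deg L=d$, one has
\[
SW^+_{X,(o_1,\mathbf H_0)}(\mathfrak c_E)=GGW_{\mathfrak p}^{(S^nV_0,\,\mathfrak c_{-d})}\quad\text{for}\quad t>2\pi d/\Vol(\Sigma).
\]
\end{main}

The proof in \cite{OT2} passes to quot spaces and Douady spaces by Kobayashi-Hitchin correspondences. It requires a transversality theorem, three comparisons of virtual classes, and the Grothendieck-Riemann-Roch theorem. For trivial $E_0$, vortex invariants were also computed in \cite{CGMS} and \cite{CS}, by equivariant localization and the index theorem for families. The shortest known route to ii) combines a vanishing theorem in one chamber with the wall-crossing formula \cite{LL}, \cite{OO}, \cite{OT1}. The work then lies in that formula. Its proofs treat the torus of reducible monopoles by a bordism \cite{LL}, \cite{OT1}, by localization \cite{CZ}, or by finite dimensional approximation \cite{BK}, and they end with the index theorem for families. For algebro-geometric computations see \cite{FM} and \cite{DKO}.

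Two observations make these tools unnecessary. The first, in section 2, is that the equations $(V)$ can be deformed to a linear problem while $\tau$ stays fixed, on $X$ as well as on $\Sigma$, and on either side of the wall. The norm $\|\psi\|_{L^2}$ is constant during the deformation, so reducible solutions never occur. The definition of the virtual class then expresses the invariant through a Segre class on $J$ (section 3.1). The second observation, in section 3.2, is that smooth splittings of bundles determine this Segre class, on both manifolds, from the classical case of a line bundle of large degree on $\Sigma$.

Several ingredients are borrowed. For vortices, the deformation is essentially the one used by Cieliebak and Salamon \cite[section 4.1]{CS}; see also \cite{CGMS}. Lemma \ref{split} is Witten's integration by parts \cite{W}, and the compactness argument follows \cite{KM}. The linear problem and its evaluation by Segre classes occur as the wall-crossing term in \cite{LL} and \cite[section 4.1]{OT1}. Lemma \ref{mattuck} is Mattuck's form of the Poincar\'e formula \cite{M}, and we prove it by computing on $\Sigma^k$ as in \cite{Mac}.

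The Main Theorem is proved by the end of section 3. In section 4 we show that the same finite dimensional model also gives the comparison of Douady spaces with quot spaces from which iii) was derived in \cite{OT2}.

\section{Moduli spaces associated with the pair $(Y,\cE)$}

\subsection{The deformed equations}

Denote by $\av$ the mean value of a function on $Y$. For $\lambda\in[0,1]$ consider the equations
\begin{equation}
\left\{\begin{aligned}
D_a\psi&=0,\\
\db a^{0,1}-\tfrac\lambda2\,\alpha\bar\varphi&=0,\\
i\Lambda da+\lambda\, q(\psi)+(1-\lambda)\av q(\psi)&=0 .
\end{aligned}\right. \tag{$V_\lambda$}
\end{equation}
They define sections $\Phi_\lambda$ over $\cB^*$, and $(V_1)$ is $(V)$. Only compact terms of the linearization depend on $\lambda$, so all $\Phi_\lambda$ are Fredholm and are oriented as in section 1.1. Since $\av(i\Lambda da)=0$, the third equation is equivalent to the two conditions
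\begin{equation}\label{mean}
\|\varphi\|_{L^2}^2-\|\alpha\|_{L^2}^2=2\tau\Vol(Y),\qquad i\Lambda da=-\lambda\,q(\psi).
\end{equation}

\begin{lemma}\label{split}
Let $(a,\psi)$ solve the first two equations of $(V_\lambda)$. Then $\db a^{0,1}=0$, so that $\db_a$ defines a holomorphic bundle $\cE_a$, and $\varphi$, $\bar\alpha$ are holomorphic sections of $\cE_a$, $K_Y\otimes\cE_a^\vee$ respectively. Moreover, $\varphi=0$ if $\rho\le0$, and $\alpha=0$ if $\rho\ge0$. In particular, $(V_\lambda)$ has no solution unless $\rho\tau>0$.
\end{lemma}

\begin{proof}
The last assertion follows from the others and \eqref{mean}. The others are clear on $\Sigma$. On $X$ we have
\[
0=\langle\db_aD_a\psi,\alpha\rangle_{L^2}=\frac\lambda2\int_X|\alpha|^2|\varphi|^2+\|\db_a^*\alpha\|_{L^2}^2 .
\]
Hence $\lambda\alpha\bar\varphi=0$ and $\db_a^*\alpha=0$, and the two equations give $\db a^{0,1}=0$ and $\db_a\varphi=0$. The condition $\db_a^*\alpha=0$ says that $\bar\alpha$ is holomorphic. Finally, $\cE_a$ and $K_X\otimes\cE_a^\vee$ have degrees $\rho-1$ and $-\rho-1$ on the fibres, and a line bundle of negative degree on the fibres has no non-zero holomorphic section.
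\end{proof}

\subsection{Compactness}

\begin{lemma}\label{compact}
The set $\{(\lambda,x)\in[0,1]\times\cB^*\mid\Phi_\lambda(x)=0\}$ is compact.
\end{lemma}

\begin{proof}
We may assume $\rho\tau>0$. Given a solution, put $\sigma:=\varphi$ if $\rho>0$, and $\sigma:=\bar\alpha$ if $\rho<0$. By Lemma \ref{split} and \eqref{mean}, we have $|\sigma|=|\psi|$ and $\|\psi\|_{L^2}^2=2|\tau|\Vol(Y)$. Moreover, $\sigma$ is a holomorphic section of a Hermitian bundle whose mean curvature is
\[
R+\sign(\rho)\,i\Lambda da=R+\lambda\big(|\tau|-\tfrac12|\sigma|^2\big),
\]
where $R$ is the fixed mean curvature of $\cE$, respectively $K_X\otimes\cE^\vee$. At a maximum of $|\sigma|^2$ the Bochner formula gives
\[
0\le i\Lambda\db\partial|\sigma|^2\le\big(\sup|R|+|\tau|-\tfrac\lambda2|\sigma|^2\big)|\sigma|^2 .
\]
Thus $\lambda|\psi|^2$, and with it $i\Lambda da$, is uniformly bounded.

Put $a$ in Coulomb gauge, with harmonic part in a compact fundamental domain of $\Gamma$. Then $\db a^{0,1}=0$ and $-2\db^*a^{0,1}=i\Lambda da$, so $a$ is bounded in $L^p_1$ for all $p<\infty$, hence in $L^\infty$. The equation $D_a\psi=0$ and the $L^2$-bound now bound $\psi$ in $L^2_1$, then in $L^4_1$, and then in every $L^p_1$. Using the equations for $a$ and $\psi$ in turn, we get uniform bounds on all derivatives. So every sequence of solutions has a convergent subsequence in this gauge. The limit has $\psi\ne0$, because $\|\psi\|_{L^2}$ is constant.
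\end{proof}

\section{The invariants as Segre classes and an explicit formula}

\subsection{Virtual fundamental classes and the linear problem}

We recall Brussee's construction \cite[section 2, Proposition 14]{Br}. Let $\Phi$ be an oriented Fredholm section over a Hilbert manifold $B$, with compact vanishing locus $Z$. Choose a finite rank subbundle $G$ of the target, defined near $Z$, such that $\Phi$ modulo $G$ is regular along $Z$. Near $Z$ the vanishing locus $U$ of $\Phi$ modulo $G$ is a finite dimensional manifold, and $\Phi|_U$ is a section of $G|_U$. The class $[Z]^{vir}$ is the cap product of the localized Euler class of this section with $[U]$. It does not depend on $G$. Its image in $H_*(B,\Z)$ is unchanged by a homotopy of oriented Fredholm sections whose total vanishing locus is compact.

The operators $D_h$, for $h\in i\cH^1(Y)$, define a Fredholm morphism $D:\cS^+\to\cS^-$ between the Hilbert bundles $\cS^\pm:=(i\cH^1(Y)\times S^\pm)/\Gamma$ over $J$. Since $J$ is compact, finitely many smooth sections of $\cS^-$ span all the cokernels. Since $\cS^-$ has infinite rank, a small perturbation makes these sections pointwise independent. They then span a trivial subbundle $\C^N\subset\cS^-$, and
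\[
W:=D^{-1}(\C^N)\subset\cS^+
\]
is a vector bundle of rank $N+\chi(\cE)$. The class $[W]-N\in K(J)$ is by definition the index of the family, and does not depend on the choices \cite[section 2]{AS}. We put
\[
s(\cE)=\sum_{i}s_i(\cE):=c(W)^{-1},\qquad s_i(\cE)\in H^{2i}(J,\Z).
\]
We may take $N$ so large that $W\neq0$. Let $p:P(W)\to J$ be the bundle of lines in $W$, oriented by the complex structures of base and fibre, and put $u:=c_1(\cO_{P(W)}(1))$. The relation which defines the Chern classes of $W$ gives
\begin{equation}\label{push}
p_*(u^{j})=s_{j+1-\rk W}(\cE)\qquad(j\ge0).
\end{equation}

\begin{proposition}\label{segre}
If $\rho\tau>0$, then
\[
I_\tau(\cE)(l)=\sign(\rho)\sum_{i\ge g-v}\int_J s_i(\cE)\cup l .
\]
\end{proposition}

\begin{proof}
Put $\varepsilon:=\sign\rho=\sign\tau$. By Lemma \ref{compact} we may compute with $\Phi_0$. In Coulomb gauge its first component takes values in $\cS^-\otimes\cO(1)$, and we choose $G:=\C^N\otimes\cO(1)$. By \eqref{kahler} and \eqref{mean}, $\Phi_0$ vanishes modulo $G$ exactly when
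\[
a=h\ \text{is harmonic},\qquad \psi\in W_h,\qquad \|\varphi\|_{L^2}^2-\|\alpha\|_{L^2}^2=2\tau\Vol(Y).
\]
So $U$ is the open subset of $P(W)$ on which $\|\varphi\|_{L^2}^2-\|\alpha\|_{L^2}^2$ has sign $\varepsilon$. On $U$ the tautological classes are $u$ and $p^*l$, and $\Phi_0$ is the section of $\cO_{P(W)}(1)^{\oplus N}$ defined by $D:W\to\C^N$. This section is defined on all of $P(W)$. By Lemma \ref{split} with $\lambda=0$, it has no zeros outside $U$.

It remains to check regularity and to find the orientation. At a zero $(h,\psi)$ of $\Phi_0$, we may replace $\langle\dot\psi,\psi\rangle$ in the gauge fixing term by $z:=\av\langle\dot\psi,\psi\rangle$. Indeed, once both expressions are multiplied by a small positive number, all their convex combinations define slices. The linearization is then
\[
(\xi,\dot\psi)\longmapsto\big(D_h\dot\psi+\dot a\cdot\psi,\ \ \db\xi,\ \ -2\db^*\xi+\varepsilon\re z+i\im z\big),
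\]
where $\dot a\cdot\psi:=(D_{h+\dot a}-D_h)\psi$. Put $T:=\cH^{0,1}\oplus(W_h\cap\psi^\perp)$. On the $L^2$-orthogonal complement of $T$, and modulo $\C^N$, this operator is block triangular. Its diagonal blocks are
\begin{align*}
(\db,-2\db^*)&:(\cH^{0,1})^\perp\longrightarrow A^{0,2}\oplus\{f\in A^0_\C\mid\av f=0\},\\
D_h&:W_h^\perp\longrightarrow S^-/\C^N,\\
\varepsilon\re z+i\im z&:\C\psi\longrightarrow\C .
\end{align*}
All three are isomorphisms, the first because $H^{0,2}(Y)=0$. Hence $\Phi_0$ is regular modulo $G$, and the kernel, which is the tangent space of $P(W)$, projects isomorphically onto the complex vector space $T$. Both properties of the operator persist when the term $\dot a\cdot\psi$ is scaled to zero. What is left is the direct sum of a complex linear operator and the third block, whose real determinant has sign $\varepsilon$. So near the zeros, the orientation induced on $U$ is $\varepsilon$ times that of $P(W)$.

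The image of the virtual class in $H_*(P(W),\Z)$ is therefore $\varepsilon\,u^N\cap[P(W)]$. By \eqref{push},
\[
I_\tau(\cE)(l)=\varepsilon\sum_{k\ge0}\int_{P(W)}u^{k+N}\cup p^*l=\varepsilon\sum_{k\ge0}\int_Js_{k+1-\chi(\cE)}(\cE)\cup l ,
\]
and $1-\chi(\cE)=g-v$.
\end{proof}

\subsection{The Segre class}

The definition of $s(\cE)$ makes sense for bundles of any rank on $Y$, and the Whitney formula gives
\[
s(\cE\oplus\cE')=s(\cE)\,s(\cE').
\]
Moreover, \emph{$s(\cE)$ depends only on the smooth bundle $E$}. Indeed, a smooth isomorphism can be made unitary. The two families of operators then differ by a term of order zero, and they are joined by a linear homotopy of Fredholm families. We may thus write $s(E)$.

If the bundles $\cE_h$, $h\in J$, have no higher cohomology, one can take $N=0$. Then $W$ is the bundle with fibres $H^0(\cE_h)$.

\begin{lemma}\label{mattuck}
If $E$ is a line bundle of degree $k>2g$ on $\Sigma$, then $s(E)=e^\Theta$.
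\end{lemma}

\begin{proof}
Take $N=0$. Then $P(W)$ is the space $\Sigma^{(k)}$ of effective divisors of degree $k$, and $p$ is the Abel-Jacobi map. Evaluation of sections at $x_0$ shows that $u$ is dual to $x_0+\Sigma^{(k-1)}$.

We pull back by the map $\Sigma^k\to\Sigma^{(k)}$, which has degree $k!$. The class $u$ becomes $\sum_j{\rm pr}_j^*\eta$, where $\eta$ is dual to a point. A class $\gamma\in H^1(J,\Z)=H_1(\Sigma,\Z)$ becomes $\sum_j{\rm pr}_j^*PD(\gamma)$, up to a universal sign which does not affect even degrees. Let $\gamma_1,\gamma_1',\dots,\gamma_g,\gamma_g'$ be a symplectic basis of $H_1(\Sigma,\Z)$, and let $l$ be a monomial of degree $2m$ in this basis. By \eqref{push},
\[
\int_Js(E)\cup l=\frac1{k!}\int_{\Sigma^k}u^{k-m}\cup l .
\]
Expand the right hand side. In a non-zero term, each of the $k$ factors $\Sigma$ receives either one copy of $u$ or one pair $\gamma_i\gamma_i'$. If $l$ is a product of $m$ such pairs, there are $k!$ such terms, each equal to $1$, so the result is $1$. If $l$ is not such a product up to sign, the result is $0$.

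These are also the values of $\int_Je^\Theta\cup l$, because $e^\Theta=\prod_i(1+\gamma_i\gamma_i')$. The lemma follows by Poincar\'e duality on $J$.
\end{proof}

\begin{proposition}\label{exp}
For every bundle $E$ on $\Sigma$, and every line bundle $E$ on $X$, one has $s(E)=e^{\rho\Theta}$.
\end{proposition}

\begin{proof}
Smooth bundles on $\Sigma$ are classified by rank and degree. So for $E$ of rank $r$ there are line bundles $L_0,\dots,L_{r+1}$ of degrees $>2g$ with
\begin{equation}\label{stable}
E\oplus L_0\cong L_1\oplus\dots\oplus L_{r+1}.
\end{equation}
Lemma \ref{mattuck} gives $s(E)\,e^\Theta=e^{(r+1)\Theta}$, which proves the claim on $\Sigma$.

On $X$ we argue by induction on $\rho$, in both directions. If $\rho=0$, the bundles $\cE_h$ have degree $-1$ on the fibres, hence no cohomology at all, and $s(E)=1$. If $\rho=1$, then $E$ is the pull-back of a line bundle on $\Sigma$. Since $\pi^*$ preserves the cohomology of holomorphic line bundles, we have $s(\pi^*L_i)=s(L_i)=e^\Theta$ whenever $\deg L_i>2g$. The pull-back of \eqref{stable} with $r=1$ now gives $s(E)=e^\Theta$.

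For the inductive step put $H:=\cO_X(1)$ and $\Delta:=\pi^*\det V_0$. The smooth bundle $\pi^*V_0$ splits in two ways. It is $H\oplus\Delta H^{-1}$ by the tautological sequence, and it is $\C\oplus\Delta$ by the classification of bundles on $\Sigma$. Tensoring with a line bundle $M$, we find
\[
s(MH)\,s(M\Delta H^{-1})=s(M)\,s(M\Delta).
\]
If $\rho(M)=m$, the four line bundles have $\rho=m+1,\ m-1,\ m,\ m$. Hence, if the claim holds for all line bundles with $\rho=m$ and with $\rho=m\mp1$, then it holds for all line bundles with $\rho=m\pm1$.
\end{proof}

\subsection{The explicit formula}

Lemma \ref{split} and Propositions \ref{segre} and \ref{exp} together give:

\begin{theorem}\label{formula}
Let $\tau\neq0$. If $\rho\tau\le0$, then $I_\tau(\cE)=0$. If $\rho\tau>0$, then
\[
I_\tau(\cE)(l)=\sign(\rho)\,\Big\langle\sum_{i=\max(0,g-v)}^g\frac{(\rho\Theta)^i}{i!}\wedge l\,,\ l_{o_1}\Big\rangle .
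\]
\end{theorem}

\begin{proof}[Proof of the Main Theorem]
We apply Theorem \ref{formula} to the two cases of section 1.2. On $\Sigma$ we have $\rho=r_0$, which gives i).

On $X$ we have $\langle c,[F]\rangle=2\rho$, hence $\varepsilon=\sign\rho$ and $\Theta_c=\rho\Theta$. The Riemann-Roch formula for surfaces gives
\[
w_c=\tfrac14(c^2-K_X^2)=2\big(\chi(\cE)-\chi(\cO_X)\big)=2v .
\]
This proves ii).

For $n\ge0$, the bundles $\pi^*L\otimes\cO_X(n)$ on $X$ and $L\otimes S^nV_0=\Hom(L^\vee,S^nV_0)$ on $\Sigma$ both have $\rho=n+1$, and their Euler characteristics agree. This proves iii).
\end{proof}

\section{Douady spaces and quot spaces}

Consider the space of pairs $(\xi,\varphi)\in A^{0,1}(Y)\times(A^0(E)\setminus\{0\})$ modulo $C^\infty(Y,\C^*)$, and put $\db_\xi:=\db_\cE+\xi\wedge$. The map $(\xi,\varphi)\mapsto(-\db\xi,\db_\xi\varphi)$ takes its values in the spaces
\begin{equation}\label{target}
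\{(\mu,\nu)\in A^{0,2}(Y)\oplus A^{0,1}(E)\mid\db_\xi\nu+\mu\varphi=0\}.
\end{equation}
Let $\mathcal L$ be a holomorphic line bundle on $\Sigma$, and let $n\ge0$. For $\cE=\mathcal L\otimes S^n\cV_0$ on $\Sigma$, this section defines the complex space $GQuot^{L^\vee}_{S^n\cV_0}$ of \cite{OT2} and its virtual class. For $\cE=\pi^*\mathcal L\otimes\cO_X(n)$ on $X$, it defines $GDou(\pi^*L\otimes\cO_X(n))$ and its virtual class.

\begin{theorem}[\cite{OT2}]
Pull-back of sections induces an isomorphism of complex spaces
\[
GQuot^{L^\vee}_{S^n\cV_0}\simeq GDou(\pi^*L\otimes\cO_X(n))
\]
which identifies the virtual fundamental classes.
\end{theorem}

\begin{proof}
We show that the two spaces have the same finite dimensional model. By a complex gauge transformation we may assume $\xi=h^{0,1}+b$, with $h$ harmonic and $b\in\db^*A^{0,2}(Y)$. The remaining gauge group is $\C^*\times\Gamma$. On $\Sigma$ one has $b=0$.

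On $X$ one has $H^2(\cE_h)=0$, so near $b=0$ the operator $\db_\xi:A^{0,1}(E)\to A^{0,2}(E)$ is onto. There the spaces \eqref{target} form a bundle, and $\mu$ maps this bundle onto $A^{0,2}(X)$. The induced section $-\db b$ of the quotient is regular, with vanishing locus $b=0$. Restricting to the regular vanishing locus of a quotient section changes neither the complex space nor the virtual class \cite[Proposition 14]{Br}. So on both manifolds we are left with the section $[h,\varphi]\mapsto\db_h\varphi$, with values in the $\db_h$-closed $(0,1)$-forms.

For each $h$, pull-back is an injective map of Dolbeault complexes
\[
A^{0,*}(\Sigma,L\otimes S^nV_0)\longrightarrow A^{0,*}(X,\pi^*L\otimes\cO_X(n)).
\]
It induces isomorphisms in cohomology, because $\pi_*\cO_X(n)=S^n\cV_0$ and $R^1\pi_*\cO_X(n)=0$. Choose $\C^N$ and $W$ on $\Sigma$ as in section 3.1. By surjectivity on $H^1$, the pull-back of $\C^N$ spans the cokernels on $X$ too. By injectivity on $H^1$ and surjectivity on $H^0$, every $\varphi$ on $X$ with $\db_h\varphi\in\C^N$ is the pull-back of an element of $W_h$. Both virtual classes are thus the localized Euler class of the same section of $\cO_{P(W)}(1)^{\oplus N}$. Locally over $J$ the subbundle $\C^N$ can be chosen holomorphic, and then the same argument identifies the complex spaces.
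\end{proof}

\noindent\textbf{Remarks:}

\smallskip\noindent
1. For $v=0$ and $l=1$, part i) of the Main Theorem gives $r_0^g$. This is the virtual number of points of an abelian quot space of expected dimension $0$.

\smallskip\noindent
2. Subtracting the two values in ii) gives the wall-crossing formula for ruled surfaces, with the sign of $\Theta_c$ as corrected in \cite{OT2}. Here it is a consequence of the computation, which treats each chamber separately.

\begin{thebibliography}{CGMS}

\bibitem[AS]{AS} M. F. Atiyah, I. M. Singer: \emph{The index of elliptic operators IV}, Ann. of Math. 93 (1971), 119--138.

\bibitem[BK]{BK} D. Baraglia, H. Konno: \emph{On the Bauer-Furuta and Seiberg-Witten invariants of families of 4-manifolds}, arXiv:1903.01649.

\bibitem[Br]{Br} R. Brussee: \emph{The canonical class and the $C^\infty$ properties of K\"ahler surfaces}, New York J. Math. 2 (1996), 103--146.

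\bibitem[CZ]{CZ} H.-D. Cao, J. Zhou: \emph{Equivariant cohomology and wall crossing formulas in Seiberg-Witten theory}, arXiv:math/9804134.

\bibitem[CGMS]{CGMS} K. Cieliebak, A. R. Gaio, I. Mundet i Riera, D. A. Salamon: \emph{The symplectic vortex equations and invariants of Hamiltonian group actions}, J. Symplectic Geom. 1 (2002), 543--645.

\bibitem[CS]{CS} K. Cieliebak, D. A. Salamon: \emph{Wall crossing for symplectic vortices and quantum cohomology}, Math. Ann. 335 (2006), 133--192; arXiv:math/0209170.

\bibitem[DKO]{DKO} M. D\"urr, A. Kabanov, Ch. Okonek: \emph{Poincar\'e invariants}, Topology 46 (2007), 225--294.

\bibitem[FM]{FM} R. Friedman, J. W. Morgan: \emph{Obstruction bundles, semiregularity, and Seiberg-Witten invariants}, arXiv:alg-geom/9509007.

\bibitem[KM]{KM} P. Kronheimer, T. Mrowka: \emph{The genus of embedded surfaces in the projective plane}, Math. Res. Lett. 1 (1994), 797--808.

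\bibitem[LL]{LL} T.-J. Li, A. Liu: \emph{General wall crossing formula}, Math. Res. Lett. 2 (1995), 797--810.

\bibitem[Mac]{Mac} I. G. Macdonald: \emph{Symmetric products of an algebraic curve}, Topology 1 (1962), 319--343.

\bibitem[M]{M} A. Mattuck: \emph{Symmetric products and Jacobians}, Amer. J. Math. 83 (1961), 189--206.

\bibitem[OO]{OO} H. Ohta, K. Ono: \emph{Notes on symplectic 4-manifolds with $b_2^+=1$, II}, Internat. J. Math. 7 (1996), 755--770.

\bibitem[OT1]{OT1} Ch. Okonek, A. Teleman: \emph{Seiberg-Witten invariants for manifolds with $b_+=1$, and the universal wall crossing formula}, Internat. J. Math. 7 (1996), 811--832; arXiv:alg-geom/9603003.

\bibitem[OT2]{OT2} Ch. Okonek, A. Teleman: \emph{Gauge theoretical equivariant Gromov-Witten invariants and the full Seiberg-Witten invariants of ruled surfaces}, Comm. Math. Phys. 227 (2002), 551--585; arXiv:math/0102119.

\bibitem[W]{W} E. Witten: \emph{Monopoles and four-manifolds}, Math. Res. Lett. 1 (1994), 769--796.

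\end{thebibliography}
\end{document}
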